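\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{clm}{Claim}[section]
\newtheorem{obs}[clm]{Observation}

\newcommand{\arb}{\mathsf{arb}}
\newcommand{\EX}{\mathrm{Ex}}
\newcommand{\YES}{\mathsf{Yes}}
\newcommand{\NO}{\mathsf{No}}
\newcommand{\Step}{\textup{\textsf{Step}}}
\newcommand{\Test}{\textup{\textsf{Test}}}
\newcommand{\Est}{\textup{\textsf{Estimate}}}
\newcommand{\algo}[3]{\begin{figure}[ht!]\centering
\fbox{\begin{minipage}{0.93\textwidth}#1\end{minipage}}
\caption{#2}\label{#3}\end{figure}}

\title{Approximating the Arboricity by Racing the Endpoints of an Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eden, Mossel and Ron showed that the arboricity $\arb(G)$ of an $n$-vertex graph
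can be approximated within a factor of $O(\log^2 n)$ in time
$O(n\log^3 n/\arb(G))$, given degree and neighbor queries. Dai, Ghaffari and
Portmann later obtained a constant factor in time $\widetilde O(n/\arb(G))$.
We give a short, self-contained proof of a statement that implies the first result
and also gives a constant factor: with probability at least $1-1/n^2$, a
$64$-factor approximation can be computed with $O(n\log n/\arb(G))$ queries and in
time $O(n\log^2 n/\arb(G))$. The algorithm handles a sampled edge by running itself
on both endpoints, in alternation, until one of the two runs halts. Its analysis
rests on a single recurrence for the halting time.
\end{abstract}

\section{Introduction}

The arboricity $\arb(G)$ of a graph $G=(V,E)$ is the least number of forests whose
union is $E$. It governs the complexity of many graph problems, starting with
subgraph listing~\cite{CN85}, and several sublinear-time algorithms become faster
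when they are given an upper bound on it~\cite{ERR19,ERS19}. It is therefore useful
to estimate $\arb(G)$ without reading the whole graph. We work in the
incidence-list model, where an algorithm may ask for the degree of a vertex or for
its $i$th neighbor.

Algorithms for the densest subgraph problem~\cite{BHNT15,MTVV15} give
constant-factor estimates in time $\widetilde O(n)$, where $n=|V|$ and
$\widetilde O$ hides powers of $\log n$. Eden, Mossel and Ron~\cite{EMR22} went
below this bound. Their main theorem gives an algorithm that, with probability
$1-O(1/n^2)$, outputs a value between $\arb(G)/(200\log^2 n)$ and $\arb(G)$, and
whose query complexity and running time are $O(n\log^3 n/\arb(G))$, both in
expectation and with probability $1-O(1/n^2)$. Dai, Ghaffari and
Portmann~\cite{DGP25} reduced the approximation factor to a constant, in time
$\widetilde O(n/\arb(G))$.

Both algorithms simulate the peeling of low-degree vertices by recursing on sampled
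neighbors, and both need a mechanism for coping with the neighbors on which the
recursion is too expensive. The first computes costs in advance and prunes. The
second runs many attempts at carefully staggered speeds. This leads to the question:

\begin{center}
\emph{How little is needed to keep the cost of the recursion under control?}
\end{center}

We show that it is enough to alternate between two recursive calls.

\begin{thm}\label{thm:main}
There is an algorithm, $\Est(G)$, whose output $\widehat\alpha$ satisfies
\[
\arb(G)/64\;\le\;\widehat\alpha\;\le\;\arb(G)
\]
with probability at least $1-1/n^2$. It makes $O(n\log n/\arb(G))$ queries and runs
in time $O(n\log^2 n/\arb(G))$. These two bounds hold in expectation, and also with
probability at least $1-1/n^2$.\footnote{If $G$ has no edges, read $\arb(G)$ as $1$
in the two complexity bounds.}
\end{thm}

Since $64\le 200\log^2 n$ for all $n\ge2$, Theorem~\ref{thm:main} contains the main
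theorem of~\cite{EMR22}. Every constant-factor approximation needs
$\Omega(n/\arb(G))$ queries~\cite{BHNT15,EMR22}, so the query complexity is within
a factor of $O(\log n)$ of optimal. The proof below uses no outside result other
than Markov's inequality and elementary probability.

\subsection{An overview of the algorithm}

The main task is to tell, for a given $\alpha$, whether $\arb(G)\le\alpha$ or
$\arb(G)\ge32\alpha$. We design a random process that, averaged over its starting
vertex, halts in a constant number of steps in the first case. In the second case
there are more than $32\alpha$ starting vertices from which it is likely to run
forever. Trying about $n/\alpha$ random starting vertices then separates the cases.

\paragraph{A first attempt.}
Let the process at $v$ sample about $d(v)/(8\alpha)$ neighbors, run recursively on
each, and halt when all these runs have halted. This is a branching process, and it
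does survive in a dense subgraph. Unfortunately it also survives in a large star,
where it keeps returning from the leaves to the center.

\paragraph{Racing the two endpoints.}
When $v$ samples a neighbor $u$, we start a process at $u$ \emph{and a fresh process
at $v$ itself}. The two take steps in turn, and the edge is finished as soon as
either of them halts. An edge thus costs at most twice as much as its cheaper
endpoint, although the algorithm never finds out in advance which endpoint that is.

\paragraph{Why this works.}
Let $x_v$ be the expected number of steps of the process at $v$. The edge $\{u,v\}$
costs at most $2\min\{x_u,x_v\}$ in expectation, and sums of such minima over all
edges are exactly what the arboricity bounds (Claim~\ref{clm:min}). This gives
$\sum_v x_v=O(n)$ when $\arb(G)\le\alpha$. When $\arb(G)\ge32\alpha$, some subgraph
has minimum degree at least $32\alpha$. A process at one of its vertices is likely
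to sample an edge of the subgraph on which \emph{neither} of the two competitors
ever halts, and then it never halts either.

\subsection{Relation to previous work}

\subsubsection{Algorithms for approximating the arboricity}

The outer frame of our algorithm is that of Eden, Mossel and Ron~\cite{EMR22}: sample
about $n/\alpha$ vertices, explore about $d(v)/\alpha$ neighbors of each visited
vertex $v$, reject when a budget is exceeded, and search over $\alpha$. To bound the
cost, they partition the vertices into $O(\log n)$ layers, compute the cost of each
recursive call before making it, and prune the most expensive calls. They then
compare the result with an idealized procedure that only moves to lower layers.
None of this is needed here. Their algorithm has few rounds of adaptivity, which
also yields a streaming algorithm; we make no such claim for ours.

The closest work is that of Dai, Ghaffari and Portmann~\cite{DGP25}. From it we take
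the ideas of using the termination of a random recursion as the test, and of
interleaving recursive calls and keeping the first to finish. Already in their
warm-up algorithm, which gives a factor of $O(\log\log n)$, each vertex launches
$\Theta(\log n)$ procedures with independent neighbor samples and runs them at
geometrically decreasing speeds. The analysis is an induction along a peeling order,
which looks for a procedure whose sample avoids all later vertices and weighs the
chance of this against the slowdown of that procedure.

What is new here, to our knowledge, is that the competitors are the two endpoints of
one edge, rather than many attempts at one vertex. As a result, a process has only
two children at a time and they run at equal speed. There are no good and bad
samples to distinguish, no events to condition on, and no induction over the
vertices.

\subsubsection{Related techniques}

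Interleaving computations so as to pay only for the fastest goes back at least to
Levin~\cite{Lev73}. Even and Shiloach~\cite{ES81} search from both ends of a deleted
edge in parallel in order to pay only for the smaller component.
Claim~\ref{clm:min} is the inequality of Chiba and Nishizeki~\cite{CN85}, with
arbitrary weights in place of degrees; see~\cite{ES26} for its use in estimating the
average degree. Claim~\ref{clm:core} is the standard fact that the degeneracy is at
least the arboricity.

\section{Preliminaries}

The graph $G=(V,E)$ is simple, with $V=\{1,\dots,n\}$, $n\ge2$, and $m=|E|$. We write
$\Gamma(v)$ for the set of neighbors of $v$, and let $d(v)=|\Gamma(v)|$ and
$d_R(v)=|\Gamma(v)\cap R|$. Logarithms are to base $2$. A query, an operation on
$O(\log n)$-bit words, and a uniform draw from a range of $O(n)$ integers each take
unit time.

\begin{clm}\label{clm:min}
If $\arb(G)\le\alpha$, then for all nonnegative reals $(x_v)_{v\in V}$,
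\[
\sum_{\{u,v\}\in E}\min\{x_u,x_v\}\;\le\;\alpha\sum_{v\in V}x_v .
\]
In particular, taking every $x_v=1$ gives $m\le\alpha n$.
\end{clm}
\begin{proof}
Partition $E$ into at most $\alpha$ forests and root all their trees. Bound the term
of each edge by the weight of its child endpoint. A vertex is the child endpoint of
at most one edge in each forest.
\end{proof}

\begin{clm}\label{clm:core}
If $\arb(G)\ge\beta$ for an integer $\beta\ge1$, then there is a set $R\subseteq V$
with $|R|>\beta$ such that $d_R(v)\ge\beta$ for all $v\in R$. In particular,
$\arb(G)<n$.
\end{clm}
\begin{proof}
While some vertex has fewer than $\beta$ remaining edges, give these edges distinct
colors from $\{1,\dots,\beta-1\}$ and delete the vertex. No cycle becomes
monochromatic, since the first of its vertices to be deleted gives its two cycle
edges different colors. If all vertices were deleted we would thus have
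$\arb(G)\le\beta-1$. So a nonempty set $R$ remains. Its minimum degree is at least
$\beta$, and hence $|R|>\beta$.
\end{proof}

\section{The algorithm}

Until Section~\ref{sec:search}, we fix an integer $\alpha$ with $1\le\alpha\le2n$.

\subsection{The procedures \textsf{Step} and \textsf{Test}}

A \emph{process at $v$} is a record that holds the vertex $v$ and either no children,
in which case it is \emph{idle}, or an ordered pair of child processes. A new process
is idle. A \emph{step of $P$} is one call to $\Step(P)$, given in
Figure~\ref{fig:test}; the nested calls that it triggers count as steps of the
descendants of $P$, and not as further steps of $P$. Different processes share no
state and use independent randomness, even when they are at the same vertex.

\algo{
$\Step(P)$, where $P$ is a process at $v$
\begin{enumerate}
\item If $P$ is idle, query $d(v)$ and draw $i$ uniformly from
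      $\{1,\dots,d(v)+8\alpha\}$.
  \begin{enumerate}
  \item If $i>d(v)$, then $P$ \textbf{halts}.
  \item Otherwise, query the $i$th neighbor $u$ of $v$, and give $P$ two new
        children, the first at $u$ and the second at $v$.
  \end{enumerate}
\item Else, call $\Step$ on the first child of $P$. If that child halts, discard both
      children, so that $P$ is idle again. Otherwise, swap the two children.
\end{enumerate}
\medskip
$\Test(G,\alpha)$
\begin{enumerate}
\item Create new processes at $t=\lceil n/\alpha\rceil$ independent, uniformly random
      vertices.
\item Run them one after another, each until it halts, but for at most $20t$ steps in
      total.
\item Return $\YES$ if all of them have halted, and $\NO$ otherwise.
\end{enumerate}
}{One step of a process, and the test that separates $\arb(G)\le\alpha$ from
$\arb(G)\ge32\alpha$.}{fig:test}

Let $T_v\in\{1,2,\dots\}\cup\{\infty\}$ be the \emph{lifetime} of a new process at
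$v$, that is, the number of steps it takes to halt if it is stepped indefinitely.
Think of each process as carrying its own random bits for itself and its descendants,
so that the lifetime of a child is defined even if the child is discarded early.
Two children alternate until one halts, and their parent is then in the same state as
a new process. This gives the recurrence on which the whole analysis rests.

\begin{obs}\label{obs:rec}
With probability $8\alpha/(d(v)+8\alpha)$, a new process at $v$ halts in its first
step. Otherwise its first step selects a neighbor, each $u\in\Gamma(v)$ having
probability $1/(d(v)+8\alpha)$. Given that $u$ is selected, $T_v$ is distributed as
\[
1+Y_{uv}+T''_v,\qquad\text{where}\quad Y_{uv}=\min\{2T_u-1,\;2T'_v\},
\]
and $T_u,T'_v,T''_v$ are independent lifetimes of new processes at $u$, $v$ and $v$.
\end{obs}

\subsection{Correctness}

\subsubsection{The case $\arb(G)\le\alpha$}

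\begin{clm}\label{clm:sparse}
If $\arb(G)\le\alpha$, then $\sum_{v\in V}\EX[T_v]\le 5n/2$.
\end{clm}
\begin{proof}
To keep all quantities finite, fix $b\ge1$ and let $x_v=\EX[\min\{T_v,b\}]$. Since
$Y_{uv}$ is at most $2T_u$ and at most $2T'_v$, we have
$\EX[\min\{Y_{uv},b\}]\le2\min\{x_u,x_v\}$. Truncation at $b$ is subadditive, so
Observation~\ref{obs:rec} gives
\[
x_v\;\le\;1+\frac{1}{d(v)+8\alpha}\sum_{u\in\Gamma(v)}
\bigl(2\min\{x_u,x_v\}+x_v\bigr).
\]
Multiplying by $d(v)+8\alpha$ and subtracting $d(v)x_v$ from both sides,
\[
8\alpha\,x_v\;\le\;8\alpha+d(v)+2\sum_{u\in\Gamma(v)}\min\{x_u,x_v\}.
\]
Now sum over $v$ and apply Claim~\ref{clm:min}:
\[
8\alpha\sum_v x_v\;\le\;8\alpha n+2m+4\sum_{\{u,v\}\in E}\min\{x_u,x_v\}
\;\le\;10\alpha n+4\alpha\sum_v x_v .
\]
Hence $\sum_v x_v\le5n/2$. Let $b\to\infty$ and use monotone convergence.
\end{proof}

\subsubsection{The case $\arb(G)\ge32\alpha$}

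\begin{clm}\label{clm:dense}
If $d_R(v)\ge32\alpha$ for all $v\in R$, then $\Pr[T_v=\infty]\ge1/2$ for all
$v\in R$.
\end{clm}
\begin{proof}
We show by induction on $s$ that $\Pr[T_v\le s]\le1/2$ for all $v\in R$. This is
clear for $s=0$. Let $s\ge1$ and $v\in R$, and suppose that the first step selects
$u$. By Observation~\ref{obs:rec}, $T_v\le s$ requires the two independent events
\[
T''_v\le s-1\qquad\text{and}\qquad\min\{T_u,T'_v\}\le s-1 .
\]
By the induction hypothesis the first has probability at most $1/2$, and if $u\in R$
the second has probability at most $1-(1/2)^2=3/4$. Therefore
\[
\Pr[T_v\le s]\;\le\;
\frac{8\alpha+\frac12\bigl(d(v)-d_R(v)\bigr)+\frac38d_R(v)}{d(v)+8\alpha}
\;=\;\frac12+\frac{4\alpha-d_R(v)/8}{d(v)+8\alpha}\;\le\;\frac12. \qedhere
\]
\end{proof}

\subsubsection{The two cases combined}

\begin{clm}\label{clm:test}
With probability at least $7/8$, $\Test(G,\alpha)$ returns $\YES$ if
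$\arb(G)\le\alpha$, and returns $\NO$ if $\arb(G)\ge32\alpha$.
\end{clm}
\begin{proof}
The answer is $\YES$ exactly when the $t$ lifetimes sum to at most $20t$. If
$\arb(G)\le\alpha$, the sum has expectation at most $5t/2$ by
Claim~\ref{clm:sparse}, so by Markov's inequality it exceeds $20t$ with probability
at most $1/8$. If $\arb(G)\ge32\alpha$, take $R$ from Claim~\ref{clm:core} with
$\beta=32\alpha$. By Claim~\ref{clm:dense}, each of the $t$ independent lifetimes is
infinite with probability at least $|R|/(2n)\ge16\alpha/n$. So all are finite with
probability at most $e^{-16\alpha t/n}\le e^{-16}<1/8$.
\end{proof}

\subsection{Query complexity and running time}

\begin{clm}\label{clm:cost}
On every graph, $\Test(G,\alpha)$ makes $O(n/\alpha)$ queries and runs in time
$O((n/\alpha)\log n)$, in the worst case.
\end{clm}
\begin{proof}
$\Test$ calls $\Step$ at most $20t=O(n/\alpha)$ times. Each of these calls descends a
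single chain of nested calls, and only the last call in the chain makes queries, at
most two. The work at each level is constant, since children are discarded by
dropping two pointers. Finally, a child's $s$th step cannot occur before its parent's
$2s$th step, because the parent spends one step creating its children and then
alternates between them. So a chain has length at most $1+\log(20t)=O(\log n)$.
\end{proof}

\subsection{Searching for the arboricity}\label{sec:search}

It remains to reduce the error by majority vote and to try decreasing values of
$\alpha$; see Figure~\ref{fig:est}.

\algo{
$\Est(G)$
\begin{enumerate}
\item For $\alpha=2^{\lceil\log n\rceil},\dots,4,2,1$, run $\Test(G,\alpha)$
      independently $r=6\lceil\log n\rceil$ times. If at least half of the runs
      return $\NO$, then \emph{reject} $\alpha$: stop and return
      $\widehat\alpha=\alpha$.
\item If no value was rejected, query all degrees. Return $\widehat\alpha=1$ if $G$
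      has an edge, and $\widehat\alpha=0$ otherwise.
\end{enumerate}
}{The approximation algorithm.}{fig:est}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Say that the vote on $\alpha$ \emph{errs} if it rejects although $\arb(G)\le\alpha$,
or does not reject although $\arb(G)\ge32\alpha$. This requires $r/2$ wrong answers,
so by Claim~\ref{clm:test} it has probability at most
$2^r(1/8)^{r/2}=2^{-r/2}\le n^{-3}$. There are at most $\lceil\log n\rceil+1\le n$
votes, so with probability at least $1-1/n^2$ none errs. Assume that this is the case.

If $\alpha$ is rejected, then $\alpha<\arb(G)<n$. So $\alpha$ is not the first value
tried, and $2\alpha$ was tried and not rejected, which gives $\arb(G)<64\alpha$. If no
value is rejected, then the vote on $\alpha=1$ shows that $\arb(G)<32$. In both cases
$\arb(G)/64\le\widehat\alpha\le\arb(G)$.

Moreover, all values tried are powers of $2$ that exceed $\arb(G)/64$. By
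Claim~\ref{clm:cost} and a geometric sum, the votes use $O(n\log n/\arb(G))$ queries
and $O(n\log^2 n/\arb(G))$ time. The scan of all degrees costs $O(n)$, which is within
these bounds because it takes place only if $\arb(G)<32$.

Finally, even if some vote errs, the same geometric sum bounds the number of queries
by $O(n\log n)$ and the time by $O(n\log^2 n)$. This happens with probability at most
$1/n^2$, and $\arb(G)<n$, so both bounds of the theorem hold in expectation as well.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BHNT15}
S.~Bhattacharya, M.~Henzinger, D.~Nanongkai, and C.~E. Tsourakakis.
Space- and time-efficient algorithm for maintaining dense subgraphs on one-pass
dynamic streams. In \emph{STOC}, 2015.

\bibitem{CN85}
N.~Chiba and T.~Nishizeki.
Arboricity and subgraph listing algorithms.
\emph{SIAM Journal on Computing}, 14(1):210--223, 1985.

\bibitem{DGP25}
J.~Dai, M.~Ghaffari, and J.~Portmann.
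Constant approximation of arboricity in near-optimal sublinear time.
arXiv:2512.18416, 2025.

\bibitem{EMR22}
T.~Eden, S.~Mossel, and D.~Ron.
Approximating the arboricity in sublinear time.
In \emph{SODA}, 2022. arXiv:2110.15260.

\bibitem{ERR19}
T.~Eden, D.~Ron, and W.~Rosenbaum.
The arboricity captures the complexity of sampling edges.
In \emph{ICALP}, 2019.

\bibitem{ERS19}
T.~Eden, D.~Ron, and C.~Seshadhri.
Sublinear time estimation of degree distribution moments: The arboricity connection.
\emph{SIAM Journal on Discrete Mathematics}, 33(4), 2019.

\bibitem{ES26}
T.~Eden and C.~Seshadhri.
A note on approximating the average degree of bounded arboricity graphs.
arXiv:2603.08694, 2026.

\bibitem{ES81}
S.~Even and Y.~Shiloach.
An on-line edge-deletion problem.
\emph{Journal of the ACM}, 28(1):1--4, 1981.

\bibitem{Lev73}
L.~A. Levin.
Universal sequential search problems.
\emph{Problems of Information Transmission}, 9(3):265--266, 1973.

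\bibitem{MTVV15}
A.~McGregor, D.~Tench, S.~Vorotnikova, and H.~T. Vu.
Densest subgraph in dynamic graph streams.
In \emph{MFCS}, 2015.

\end{thebibliography}
\end{document}
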